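\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{tthm}{Theorem}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}

\begin{document}
\title[Large subspaces of matrix algebras]{Large subspaces of matrix algebras and cotype of operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

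\begin{abstract}
We prove an operator space version of Pisier's dichotomy. Every $n$-dimensional subspace of $M_N$ contains a copy of the symmetric $k\times k$ matrices, completely isomorphic with an absolute constant, where $k$ is of order $(n/N)^{1/6}$. The condition $n/N\to\infty$ is necessary for $k\to\infty$, and the symmetric matrices cannot be replaced by $M_k$. It follows that an operator space either contains the spaces of symmetric matrices uniformly, or all its finite dimensional subspaces need matrices of size at least proportional to their dimension. The second alternative holds for every space of $S_\infty$-cotype.
\end{abstract}
\maketitle

\section{Introduction}

By the Maurey--Pisier theorem \cite{MP}, a Banach space has finite cotype exactly when it does not contain the spaces $\ell^k_\infty$ uniformly. In 1981 Pisier \cite{P1} conjectured that this obstruction is forced by a dimension count: an $n$-dimensional subspace of $\ell^N_\infty$ should contain a good copy of $\ell^k_\infty$, with $k\to\infty$, as soon as $n/\log N\to\infty$. Partial results on this ``dichotomy problem'' are due to Figiel and Johnson \cite{FJ}, Pisier \cite{P1}, Bourgain \cite{B}, and Schechtman and Tomczak-Jaegermann \cite{ST}. A proof of the conjecture appears in the recent paper of Altschuler and Tikhomirov \cite{AT}.

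Several notions of cotype are available for operator spaces (see \cite{L, JP}), but much less is known about the subspaces which obstruct them. Here the role of $\ell^N_\infty$ is played by the matrix algebra $M_N$. Lee (Theorem 2.13 of \cite{L}) showed that a $C^*$-algebra either is subhomogeneous and has $S_\infty$-cotype, or contains the $M_k$'s uniformly and has $S_\infty$-cotype constants of the worst possible order. In that result the matrix units come from the multiplication. In this paper we find approximate matrix units in an arbitrary linear subspace $E$ of $M_N$, using nothing but its dimension.

Two examples show what can be expected. The first concerns the size of $E$. The block diagonal algebra $\ell^{N/K}_\infty(M_K)$ has dimension $KN$ and contains no matrix structure of size much larger than $K$, so we must assume that $\dim E/N$ is large. The second concerns the model space. The space
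$$\Sym_N=\{x\in M_N : x^\top=x\}$$
has dimension larger than $N^2/2$. It does not contain the $M_k$'s uniformly completely isomorphically, because the transposition is a complete isometry on it. Our main result says that these are the only two restrictions.

\begin{tthm}
Let $E$ be a subspace of $M_N$ with $\dim E\geq (160k)^6N$. Then $E$ has a subspace which is $1680$-completely isomorphic to $\Sym_k$, and a subspace which is $1680$-isomorphic to $M_k$ as a Banach space.
\end{tthm}

Theorem \ref{thm-main} gives a more precise statement. There is no logarithmic loss in $N$, so the threshold $\dim E/N\to\infty$ is exact. We do not know the best exponent of $\dim E/N$ in the formula for $k$; it lies between $\frac16$ and $1$.

We give two applications. For a finite dimensional operator space $F$ and $\lambda\geq1$, let $N_\lambda(F)\in\mathbb N\cup\{\infty\}$ be the least $N$ such that $F$ is $\lambda$-completely isomorphic to a subspace of $M_N$. Clearly $N_\lambda(F)\geq\sqrt{\dim F}$. The first application excludes any growth strictly between $\sqrt{\dim F}$ and $\dim F$.

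\begin{tthm}
Every operator space $X$ satisfies exactly one of the following.
\begin{itemize}
\item[(1)] $X$ contains the spaces $\Sym_k$ uniformly completely isomorphically. In this case there is $\lambda$ such that for every $n$ some $n$-dimensional $F\subseteq X$ has $N_\lambda(F)\leq2\sqrt n$.
\item[(2)] For every $\lambda$ there is $c>0$ such that $N_\lambda(F)\geq c\dim F$ for all finite dimensional $F\subseteq X$.
\end{itemize}
\end{tthm}

The second application is a counterpart of Lee's theorem for linear subspaces. We write $C_{S_\infty}(E)$ for the $S_\infty$-cotype constant, whose definition is recalled in section \ref{sec-appl}.

\begin{tthm}
Every subspace $E$ of $M_N$ satisfies $\dim E\lesssim C_{S_\infty}(E)^{12}\,N$.
\end{tthm}

The commutative dichotomy applies to $M_N$, which is isomorphic to a subspace of $\ell^m_\infty$ with $\log m\lesssim N$. It gives Banach space copies of $\ell^k_\infty$ in $E$ at the same threshold. However, it says nothing about matrix norms, and it produces the Banach space $M_k$ only with $k$ logarithmic in $\dim E/N$. Nor does it give the last theorem, since $\ell_\infty$ has $S_\infty$-cotype. Our proof does not use \cite{AT}. Other matricial analogues of the number of facets of a polytope were studied by Pisier \cite{P3}. Weaver \cite{W} found full matrix algebras among the compressions of large operator systems, in a purely algebraic sense.

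The proof goes as follows. We first look in $E$ for something which behaves like a $k\times N$ corner of $M_N$, and we call it a strip. To find a strip we put $E$ in John's position with respect to the norm of $R\cap C$, and distinguish two cases according to the size of the John basis in the norm of $R+C$. Taking $k$ random combinations of the columns of a strip then produces the matrix units.

Gaussian combinations would cost a factor $\sqrt{\log N}$. We avoid this loss by the method with which Akbas and Sra \cite{AS} proved the Matrix Spencer conjecture (see also Bansal and Kook \cite{BK}). The idea of tilting the gaussian measure by a determinant, and of controlling the tilt by a Poincar\'e inequality with a matrix weight, is theirs. The general inequality of this type is due to Cordero-Erausquin \cite{CE}. We need the outcome as a lower bound for a covariance matrix, and we prove it in that form.

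Section \ref{sec-gauss} contains this probabilistic tool. In section \ref{sec-strip} we introduce strips and prove the main theorem. The applications are in section \ref{sec-appl}.

For operator spaces we refer to \cite{ER, P2}. We write $\abs{\cdot}$ for the Euclidean norm, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, and $a\lesssim b$ if $a\leq Cb$ with an absolute constant $C$. A finite family of matrices $x=(x_a)_{a\leq n}$ is identified with the linear map $x(s)=\sum_as_ax_a$ on $\ell^n_2$, so that $x\Gamma$ is again a family for any scalar matrix $\Gamma$ with $n$ rows. We set
$$\norm{x}_R=\Big\Vert\sum_ax_ax_a^*\Big\Vert^{\frac12},\qquad \norm{x}_C=\Big\Vert\sum_ax_a^*x_a\Big\Vert^{\frac12},\qquad Q_x=[\tr(x_a^*x_b)]_{a,b},$$
$$\norm{x}_{R\cap C}=\max\{\norm{x}_R,\norm{x}_C\},\qquad\norm{x}_{R+C}=\min_{x=x'+x''}\big(\norm{x'}_C+\norm{x''}_R\big).$$
Thus $s^*Q_xs=\norm{x(s)}_2^2$. Each of these four norms satisfies $\norm{x\Gamma}\leq\norm{x}\norm{\Gamma}$, and a family in $M_N$ satisfies
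\begin{equation}\label{eq-trace}
\tr Q_x\leq N\min\{\norm{x}_R,\norm{x}_C\}^2.
\end{equation}
For $c\in\CC^N$ we define $J(c):\CC^N\to\CC^N\otimes\CC^N$ by $J(c)f=c\otimes f$, and we put $J_l=J(e_l)$.

\section{Bounded substitutes for gaussian series}\label{sec-gauss}

\subsection{A Poincar\'e inequality with a matrix weight}\label{sec-weight}

We fix hermitian matrices $X_1,\dots,X_d$ with $\sum_lX_l^2\leq\frac1{100}I$, and write $X=X(g)=\sum_lg_lX_l$ for $g\in\RR^d$. On the convex set $D=\{g:\norm{X(g)}<1\}$ we define
$$G=(I-X)^{-1},\qquad M=G\otimes\overline G,\qquad B_l=G^{\frac12}X_lG^{\frac12},$$
$$U(g)=\tfrac12\abs{g}^2-2\log\det(I-X^2).$$
Since $\pa_lG=GX_lG$, we have
\begin{equation}\label{eq-hess}
\pa_j\pa_lU(g)=\delta_{jl}+2\tr(B_jB_l)(g)+2\tr(B_jB_l)(-g).
\end{equation}
Thus $U$ is even, $U(0)=0$ and $\nabla^2U\geq I$. For $t>0$ the set $D_t=\{U<t\}$ is a smooth, bounded, symmetric convex domain whose closure lies in $D$. Let $\Ex_t$ and $\Ex$ be the expectations for the probability densities proportional to $e^{-U}$ on $D_t$ and on $D$. By the Brascamp--Lieb inequality \cite{BL}, all these measures satisfy the Poincar\'e inequality with constant $1$. In particular their covariance matrices are at most $I$.

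\begin{lem}\label{lem-poincare}
For every smooth vector valued function $F$ on $\overline{D_t}$ we have
$$\min_f\,\Ex_t\la M(F-f),F-f\ra\leq\sum_l\Ex_t\la M\pa_lF,\pa_lF\ra,$$
where $f$ runs over the constant vectors.
\end{lem}

\begin{proof}
Let $(F,F')=\int_{D_t}\la MF,F'\ra e^{-U}dg$. The formal adjoint of $\pa_l$ for this inner product is
$$\pa_l^*=-\pa_l+\pa_lU-\Lambda_l,\qquad\Lambda_l=M^{-1}\pa_lM=X_lG\otimes I+I\otimes\overline{X_lG}.$$
The weight $Me^{-U}$ is smooth and positive definite on $\overline{D_t}$. Hence the best constant in the inequality is $1/\lambda$, where $\lambda$ is the first nonzero eigenvalue of $\sum_l\pa_l^*\pa_l$ with the Neumann condition $\pa_\nu\phi=0$. This operator is $-\Delta$ plus first order terms, so a corresponding eigenfunction $\phi$ is smooth up to the boundary. Differentiating the eigenvalue equation we get
\begin{equation}\label{eq-bochner}
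\lambda\sum_j(\pa_j\phi,\pa_j\phi)=\sum_{j,l}(\pa_l^*\pa_j\pa_l\phi,\pa_j\phi)+\sum_{j,l}\big((\pa_j\pa_lU-\pa_j\Lambda_l)\pa_l\phi,\pa_j\phi\big).
\end{equation}

The outer normal is $\nu=\nabla U/\abs{\nabla U}$, so the first sum on the right equals
$$\sum_{j,l}(\pa_j\pa_l\phi,\pa_j\pa_l\phi)-\int_{\pa D_t}\sum_{j,l}\pa_lU\,\la M\pa_j\pa_l\phi,\pa_j\phi\ra\frac{e^{-U}}{\abs{\nabla U}}.$$
The function $\psi=\sum_l\pa_lU\,\pa_l\phi$ vanishes on $\pa D_t$. Therefore $\pa_j\psi=\nu_j\pa_\nu\psi$ there, and $\sum_j\la M\pa_j\psi,\pa_j\phi\ra=\la M\pa_\nu\psi,\pa_\nu\phi\ra=0$. Expanding $\pa_j\psi$, we obtain on $\pa D_t$
$$-\sum_{j,l}\pa_lU\,\la M\pa_j\pa_l\phi,\pa_j\phi\ra=\sum_{j,l}\pa_j\pa_lU\,\la M\pa_l\phi,\pa_j\phi\ra\geq0.$$
So the first sum is nonnegative.

For the second sum let $v_l=M^{\frac12}\pa_l\phi$ and $q=\sum_{j,l}\tr(B_jB_l)\la v_l,v_j\ra$. By (\ref{eq-hess}),
$$\sum_{j,l}\pa_j\pa_lU\,\la v_l,v_j\ra\geq\sum_l\abs{v_l}^2+2q.$$
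Since $\pa_j(X_lG)=X_lGX_jG$, we also have
\begin{align*}
\sum_{j,l}\la M(\pa_j\Lambda_l)\pa_l\phi,\pa_j\phi\ra={}&\sum_{j,l}\la(B_j\otimes I)v_l,(B_l\otimes I)v_j\ra\\
&+\sum_{j,l}\la(I\otimes\overline{B_j})v_l,(I\otimes\overline{B_l})v_j\ra.
\end{align*}
Denote the coordinates of $v_j$ by $v_j(c,e)$ and set $\theta_{abce}=\sum_j(B_j)_{ab}\overline{v_j(c,e)}$. The first of the last two sums equals $\sum\theta_{abce}\overline{\theta_{acbe}}$, so its modulus is at most $\sum\abs{\theta_{abce}}^2=q$. The other one is bounded by $q$ in the same way. Thus the second sum in (\ref{eq-bochner}) is at least $\sum_j(\pa_j\phi,\pa_j\phi)$, and $\lambda\geq1$.
\end{proof}

\begin{lem}\label{lem-resolvent}
We have $\norm{\Ex M}\leq2$.
\end{lem}

\begin{proof}
Let $m_t=\norm{\Ex_tM}$, and let $f$ be a unit eigenvector of $\Ex_tM$ for the eigenvalue $m_t$. We apply Lemma \ref{lem-poincare} to
$$F=M^{-1}f=\big((I-X)\otimes(I-\overline X)\big)f.$$
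The minimum on the left is attained at $m_t^{-1}f$ and equals $\Ex_t\la M^{-1}f,f\ra-m_t^{-1}$. We have $\Ex_tX=0$, $\Ex_tX^2\leq\frac1{100}I$ and $-2X\otimes\overline X\leq X^2\otimes I+I\otimes\overline X^2$, so that $\Ex_tM^{-1}\geq\frac{99}{100}I$.

On the other hand $\pa_lF=-\big(X_l\otimes(I-\overline X)+(I-X)\otimes\overline{X_l}\big)f$ and $I-X\leq4G$. This gives
$$\la M\pa_lF,\pa_lF\ra\leq8\la M(X_l\otimes I)f,(X_l\otimes I)f\ra+8\la M(I\otimes\overline{X_l})f,(I\otimes\overline{X_l})f\ra.$$
Taking expectations and summing over $l$ we obtain
$$\frac{99}{100}-\frac1{m_t}\leq\frac{16}{100}\,m_t,$$
which excludes $m_t=2$. Since $m_t$ is continuous in $t$ and tends to $1$ as $t\to0$, we have $m_t<2$ for all $t$. Now let $t\to\infty$.
\end{proof}

\subsection{Admissible random vectors}

\begin{defn}
A random vector $g$ in $\RR^d$ with finite moments is called admissible if $\Ex gg^\top\leq I$ and
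$$\Ex\abs{F(g)-\Ex F(g)}^2\leq\sum_l\Ex\abs{\pa_lF(g)}^2$$
for every polynomial $F$ with values in a finite dimensional Hilbert space.
\end{defn}

The standard gaussian vector is admissible. The next result replaces it by a vector which keeps a given matrix series bounded.

\begin{prop}\label{prop-select}
Let $z=(z_l)_{l\leq d}$ be a family of rectangular matrices with $\norm{z}_{R\cap C}\leq1$. Then there is an admissible random vector $g$ in $\RR^d$ such that
$$\norm{z(g)}\leq10\ \text{ almost surely}\qquad\text{and}\qquad I-\Ex gg^\top\leq\re Q_z.$$
\end{prop}

\begin{proof}
We apply section \ref{sec-weight} to $X_l=\frac1{10}\left(\begin{smallmatrix}0&z_l\\ z_l^*&0\end{smallmatrix}\right)$ and let $g$ have the density $p$ proportional to $e^{-U}$ on $D$. Then $g$ is admissible and $\norm{z(g)}<10$.

A hermitian matrix $A$, regarded as a vector in the tensor square, satisfies $\la MA,A\ra=\tr(GAGA)$. Thus (\ref{eq-hess}), Lemma \ref{lem-resolvent} and the symmetry of $g$ give, for $h\in\RR^d$,
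$$h^\top(\Ex\nabla^2U)h\leq\abs{h}^2+8\norm{X(h)}_2^2\leq\abs{h}^2+\norm{z(h)}_2^2.$$
On $D$ the function $p$ is a gaussian density times the square of a polynomial which vanishes on $\pa D$. Hence $p$ and $\nabla p$ vanish on $\pa D$, and integration by parts gives
$$\Ex\,g(\nabla U)^\top=I,\qquad\Ex\,\nabla U(\nabla U)^\top=\Ex\nabla^2U.$$
The positivity of the covariance matrix of $(g,\nabla U)$, that is, the Cram\'er--Rao inequality, now yields
$$\Ex gg^\top\geq(\Ex\nabla^2U)^{-1}\geq(I+\re Q_z)^{-1}\geq I-\re Q_z.$$
\end{proof}

\begin{lem}\label{lem-quad}
Let $g=(g_1,\dots,g_k)$ be an admissible random vector in $(\RR^N)^k$.
\begin{itemize}
\item[(1)] Let $b$ be a bilinear map from $\RR^N\times\RR^N$ into a Hilbert space. With probability at least $\frac34$,
$$\sum_{i,j}\abs{b(g_i,g_j)-\Ex b(g_i,g_j)}^2\leq16k^2\sum_{m,m'}\abs{b(e_m,e_{m'})}^2.$$
\item[(2)] Let $w\in M_N$ with $\norm{w}_2\leq1$, and let $H=[(wg_i)^*wg_j]_{i,j}$. Then $\norm{w}_2^2I-\Ex H$ is positive with trace $\tr\big((I\otimes w^*w)(I-\Ex gg^\top)\big)$. With probability at least $\frac34$ we have $\norm{H-\Ex H}\leq4k\norm{w}$.
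\end{itemize}
\end{lem}

\begin{proof}
Every linear map $L$ into a Hilbert space satisfies $\Ex\abs{Lg}^2\leq\norm{L}_2^2$. Hence, by the Poincar\'e inequality, the variance of $b(g_i,g_j)$ is at most
$$2\sum_m\Ex\abs{b(e_m,g_j)}^2+2\sum_m\Ex\abs{b(g_i,e_m)}^2\leq4\sum_{m,m'}\abs{b(e_m,e_{m'})}^2,$$
and (1) follows from Markov's inequality. For (2), note that
$$c^*(\Ex H)c=\Ex\Big|\sum_jc_jwg_j\Big|^2\leq\abs{c}^2\norm{w}_2^2,\qquad c\in\CC^k.$$
The trace is computed from the diagonal entries. The last assertion follows from (1) and $\norm{w^*w}_2\leq\norm{w}$.
\end{proof}

\section{Strips in subspaces of $M_N$}\label{sec-strip}

In this section $E$ is a subspace of $M_N$, $k\geq 1$ is an integer and
$$\eps=\frac1{20k}.$$

\subsection{Definition and basic properties}

The model for the next definition is $A'_{il}=N^{-\frac12}e_{il}$, $A''=0$, $u_i=e_i$ and $w=N^{-\frac12}I$, with $N$ much larger than $k$. The second family allows for a transposed copy of the same corner.

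\begin{defn}
A $k$-strip in $E$ consists of families $A'=(A'_{il})$ and $A''=(A''_{il})$ in $M_N$, where $i\leq k$ and $l\leq N$, vectors $u_1,\dots,u_k\in\CC^N$ and a matrix $w\in M_N$, such that $A_{il}:=A'_{il}+A''_{il}\in E$ and the following hold.
\begin{itemize}
\item[(S1)] $\norm{A'}_R,\norm{A''}_C\leq20$ and $\norm{A'}_C,\norm{A''}_R\leq\eps$.
\item[(S2)] $\norm{\sum_iu_iu_i^*}\leq2$, $\norm{w}_2=1$ and $\norm{w}\leq\eps$.
\item[(S3)] $\sum_{i,i',l}\abs{A_{il}^*u_{i'}-\delta_{ii'}we_l}^2\leq\eps^2$.
\item[(S4)] $\tr(w^*wQ)\leq\eps^2$, where $Q$ is the real symmetric matrix defined by
$$c^\top Qc=\sum_i\Big\Vert\sum_lc_lA'_{il}\Big\Vert_2^2+\sum_i\Big\Vert\sum_lc_lA''_{il}\Big\Vert_2^2,\qquad c\in\RR^N.$$
\end{itemize}
\end{defn}

\begin{prop}\label{prop-strip}
Suppose that $E$ has a $k$-strip. Then there are linear maps $\Phi:M_k\to E$ and $\Psi:M_N\to M_k$ such that $\Psi\Phi=id$, $\norm{\Psi}_{cb}\leq1$ and
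\begin{equation}\label{eq-main}
\Big\Vert\sum_{i,j}y_{ij}\otimes\Phi(e_{ij})\Big\Vert\leq840\big(\norm{[y_{ij}]}+\norm{[y_{ji}]}\big)
\end{equation}
for all $y_{ij}\in B(\ell_2)$.
\end{prop}

\begin{proof}
For $\eta=(\eta_1,\dots,\eta_k)\in(\RR^N)^k$ we define $\Phi_0(e_{ij})=\sum_l\eta_{jl}A_{il}\in E$. We will choose $\eta$ at random.

\emph{The upper estimate.} Let $R_i=\sum_lA'_{il}J_l^*$, so that $R_iJ(\eta_j)=\sum_l\eta_{jl}A'_{il}$. Put
$$\Omega=\sum_iR_i^*R_i,\qquad S=\Omega^{\frac12}(\Omega+k^{-1}I)^{-\frac12},\qquad V_i=R_i\Omega^{-\frac12}(\Omega+k^{-1}I)^{\frac12},$$
where $\Omega$ is inverted on its support. Then $R_i=V_iS$, $S^2\leq I$ and $S^2\leq k\Omega$. Since $R_i\Omega^{-1}R_i^*\leq I$, condition (S1) gives
$$\sum_iV_iV_i^*=\sum_iR_iR_i^*+\frac1k\sum_iR_i\Omega^{-1}R_i^*\leq401\,I.$$
Let $z'(\eta)$ be the column with entries $SJ(\eta_1),\dots,SJ(\eta_k)$. Writing the next sum as the product of a row, a square matrix and a column, we get
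\begin{equation}\label{eq-factor}
\Big\Vert\sum_{i,j,l}y_{ij}\otimes\eta_{jl}A'_{il}\Big\Vert=\Big\Vert\sum_{i,j}y_{ij}\otimes V_iSJ(\eta_j)\Big\Vert\leq21\norm{[y_{ij}]}\norm{z'(\eta)}.
\end{equation}
The family $z'=(e_j\otimes SJ_l)_{j,l}$ satisfies $\norm{z'}_R=\norm{S}\leq1$ and
$$\norm{z'}_C^2\leq k^2\Big\Vert\sum_lJ_l^*\Omega J_l\Big\Vert=k^2\norm{A'}_C^2\leq1,\qquad\norm{z'(\eta)}_2^2\leq k\sum_{i,j}\norm{R_iJ(\eta_j)}_2^2.$$
The same construction for the family $((A''_{il})^*)$ gives a family $z''$. After taking adjoints, (\ref{eq-factor}) holds for $A''$ with the right hand side $21\norm{[y_{ji}]}\norm{z''(\eta)}$.

We apply Proposition \ref{prop-select} to $z'\oplus z''$. It gives an admissible $\eta$ such that $I-\Ex\eta\eta^\top\leq k(I\otimes Q)$ and such that, almost surely, $\Phi_0$ satisfies (\ref{eq-main}) with $210$ in place of $840$.

\emph{The left inverse.} Let $v_j=w\eta_j$, $H=[v_j^*v_{j'}]_{j,j'}$ and
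$$r_{ii'j}=\Phi_0(e_{ij})^*u_{i'}-\delta_{ii'}v_j=\sum_l\eta_{jl}\big(A_{il}^*u_{i'}-\delta_{ii'}we_l\big).$$
By (S3) we have $\Ex\sum_{i,i',j}\abs{r_{ii'j}}^2\leq k\eps^2$. By (S4) and Lemma \ref{lem-quad} we have $\norm{I-\Ex H}\leq k^2\eps^2$. Using that lemma again and Markov's inequality, we can fix $\eta$ for which the upper estimate holds and
$$\norm{H-I}\leq k^2\eps^2+4k\eps\leq\frac14,\qquad\sum_{i,i',j}\abs{r_{ii'j}}^2\leq4k\eps^2.$$
Define $\Psi_0(x)=[u_{i'}^*xv_{j'}]_{i',j'}$ for $x\in M_N$. Then $\norm{\Psi_0}_{cb}\leq(2\norm{H})^{\frac12}\leq2$ and
$$\Psi_0\Phi_0(e_{ij})=e_{ij}H+Y_{ij},\qquad Y_{ij}=[r_{ii'j}^*v_{j'}]_{i',j'}.$$
Here $\sum_{i,j}\norm{Y_{ij}}^2\leq\norm{H}\sum\abs{r_{ii'j}}^2\leq5k\eps^2$, so that
$$\Big\Vert\sum_{i,j}y_{ij}\otimes Y_{ij}\Big\Vert\leq\Big\Vert\sum_{i,j}y_{ij}y_{ij}^*\Big\Vert^{\frac12}\Big(\sum_{i,j}\norm{Y_{ij}}^2\Big)^{\frac12}\leq\sqrt5\,k\eps\norm{[y_{ij}]}\leq\frac14\norm{[y_{ij}]}.$$
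Consequently $\norm{\Psi_0\Phi_0-id}_{cb}\leq\frac12$, and $\Psi_0\Phi_0$ has an inverse of cb-norm at most $2$. We take $\Phi=4\Phi_0$ and $\Psi=\frac14(\Psi_0\Phi_0)^{-1}\Psi_0$.
\end{proof}

\subsection{The balanced case}

We regard $T=[t_{ml}]\in M_N(M_N)$ as an operator on $\CC^N\otimes\CC^N$, so that $t_{ml}=J_m^*TJ_l$. We write $\widetilde T=[t_{lm}]$ for its block transpose.

\begin{prop}\label{prop-balanced}
Let $s=\eps^2/4$. Suppose that $T=[t_{ml}]\in M_N(E)$ satisfies $\norm{T}\geq1$ and
\begin{equation}\label{eq-legs}
\norm{(t_{ml})_{m,l}}_{R\cap C}\leq s,\qquad\norm{J(c)^*T}_2\leq s\abs{c},\qquad\norm{TJ(c)}_2\leq s\abs{c}
\end{equation}
for all $c\in\CC^N$. Then $E$ has a $k$-strip.
\end{prop}

\begin{proof}
Condition (\ref{eq-legs}) also holds for $\widetilde T$. After exchanging $T$ and $\widetilde T$ if necessary, and dividing by the norm, we may assume that $\Vert\widetilde T\Vert\leq\norm{T}=1$.

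\emph{Splitting $T$.} Let $P$ be the spectral projection of $\abs{T}$ for $(s,1]$, and let $T_1=TP$ and $T_2=T-T_1$. Then $\norm{T_2}\leq s$ and
\begin{equation}\label{eq-orth}
T_1T_1^*+T_2T_2^*=TT^*,\qquad T_1^*T_1+T_2^*T_2=T^*T.
\end{equation}
Since $\sum_mJ_m^*TT^*J_m=\sum t_{ml}t_{ml}^*$ and $\sum_lJ_l^*T^*TJ_l=\sum t_{ml}^*t_{ml}$, the families of entries of $T_1$ and of $T_2$ have $R\cap C$-norm at most $s$.

We write $T_1=ab$ with $a=TP\abs{T}^{-\frac12}$ and $b=\abs{T}^{\frac12}P$. Then $aa^*\leq s^{-1}TT^*$, $b^*b\leq s^{-1}T^*T$ and
$$\widetilde{T_1}=\sum_{m,l}e_le_m^*\otimes J_m^*abJ_l=\Big(\sum_mI\otimes e_m^*\otimes J_m^*a\Big)\Big(\sum_le_l\otimes I\otimes bJ_l\Big).$$
It follows that
$$\Vert\widetilde{T_1}\Vert\leq\Big\Vert\sum_mJ_m^*aa^*J_m\Big\Vert^{\frac12}\Big\Vert\sum_lJ_l^*b^*bJ_l\Big\Vert^{\frac12}\leq s,\qquad\text{and hence}\qquad\Vert\widetilde{T_2}\Vert\leq2.$$

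\emph{Choosing the rows.} For $Y=[y_{ml}]\in M_N(M_N)$ and $\xi\in(\RR^N)^k$, let $\row_Y(\xi)$ and $\col_Y(\xi)$ be the row and the column formed by the $kN$ matrices $J(\xi_i)^*YJ_l$. As linear functions of $\xi$ they are the families $(e_i^*\otimes J_m^*Y)_{i,m}$ and $(e_i\otimes\widetilde YJ_m)_{i,m}$. Therefore
\begin{align*}
\norm{\row_Y}_R&=\sqrt k\norm{(y_{ml})}_R,&\norm{\row_Y}_C&=\norm{Y},\\
\norm{\col_Y}_C&=\sqrt k\norm{(y_{ml})}_C,&\norm{\col_Y}_R&=\Vert\widetilde Y\Vert.
\end{align*}
Since $10\sqrt k\,s\leq\eps$, the family
$$z=\tfrac12\row_{T_1}\oplus\tfrac12\col_{T_2}\oplus\tfrac{10}{\eps}\col_{T_1}\oplus\tfrac{10}{\eps}\row_{T_2}$$
has $\norm{z}_{R\cap C}\leq1$. By (\ref{eq-orth}) and (\ref{eq-legs}),
$$\norm{z(\xi)}_2^2=\Big(\frac14+\frac{100}{\eps^2}\Big)\sum_i\norm{J(\xi_i)^*T}_2^2\leq7\eps^2\abs{\xi}^2.$$
Proposition \ref{prop-select} gives an admissible $\xi$ such that $\Delta=I-\Ex\xi\xi^\top$ has norm at most $7\eps^2$, and such that
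$$A'_{il}=J(\xi_i)^*T_1J_l,\qquad A''_{il}=J(\xi_i)^*T_2J_l$$
satisfy (S1) almost surely. Their sum $A_{il}=\sum_m\xi_{im}t_{ml}$ lies in $E$.

\emph{The remaining conditions.} Choose unit vectors with $T\omega=\omega'$ and $T^*\omega'=\omega$. We define
$$we_l=J_l^*\omega,\qquad w'e_m=J_m^*\omega',\qquad u_i=w'\xi_i.$$
Then $\norm{w}_2=\norm{w'}_2=1$. From $\omega\omega^*\leq T^*T$ we get $ww^*\leq\sum_lJ_l^*T^*TJ_l\leq s^2I$, and similarly $\norm{w'}\leq s$. By Lemma \ref{lem-quad}, with probability at least $\frac34$ we have $\norm{\sum_iu_iu_i^*}\leq1+4ks\leq2$, and then (S2) holds.

Next consider the bilinear map $\beta(c,c')=T^*J(c)J(c')^*\omega'$ on $\RR^N\times\RR^N$. We have $A_{il}^*u_{i'}=J_l^*\beta(\xi_i,\xi_{i'})$, so the sum in (S3) equals $\sum_{i,i'}\abs{\beta(\xi_i,\xi_{i'})-\delta_{ii'}\omega}^2$. In terms of the $N\times N$ blocks of $\Delta$,
$$\Ex\beta(\xi_i,\xi_{i'})-\delta_{ii'}\omega=-T^*(\Delta_{ii'}\otimes I)\omega',\qquad\sum_{i,i'}\abs{(\Delta_{ii'}\otimes I)\omega'}^2\leq k\norm{\Delta}^2.$$
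Moreover $\sum_{m,m'}\abs{\beta(e_m,e_{m'})}^2\leq\norm{\sum_mJ_m^*TT^*J_m}\leq s^2$. By Lemma \ref{lem-quad}, with probability at least $\frac34$ the sum in (S3) is at most $(7\sqrt k\,\eps^2+4ks)^2\leq\eps^2$.

Finally, for $c\in\RR^N$ we have by (\ref{eq-orth})
$$\Ex\,c^\top Qc\leq k\norm{T_1J(c)}_2^2+k\norm{T_2J(c)}_2^2=k\norm{TJ(c)}_2^2\leq ks^2\abs{c}^2.$$
As $w$ does not depend on $\xi$, with probability at least $\frac34$ we get $\tr(w^*wQ)\leq4ks^2\leq\eps^2$. Thus all four conditions hold with positive probability.
\end{proof}

\subsection{The unbalanced case}

\begin{prop}\label{prop-unbalanced}
Let $\delta=\eps/6$ and $K=n/N\geq(160k)^6$. Let $z=(z_a)_{a\leq n}$ be a family in $E$ with $\norm{z}_{R\cap C}\leq1$. Suppose that $z=z'+z''$ for families in $M_N$ with
$$\norm{z'}_C\leq\delta,\qquad\norm{z''}_R\leq\delta,\qquad\norm{Q_{z'}+Q_{z''}}\leq40\delta^2/K.$$
Suppose also that there is a positive $\rho\in M_N$ with $\tr\rho\leq1$ and $\norm{\rho}\leq1/K$, such that $y=(\rho^{\frac12}z_a)_a$ satisfies $Q_y\leq\frac1nI$ and $\tr Q_y\geq\frac13$. Then $E$ has a $k$-strip.
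\end{prop}

\begin{proof}
Let $g_1,\dots,g_k$ be independent standard gaussian vectors in $\RR^N$. We set
$$u_i=\rho^{\frac12}g_i,\qquad\zeta=\sum_az_a^*\rho z_a,\qquad\zeta_{ii'}=\sum_az_a^*u_iu_{i'}^*z_a,\qquad\Delta=[\zeta_{ii'}]-I\otimes\zeta.$$
Then $\frac13\leq\tr\zeta\leq1$, $\norm{\zeta}\leq1/K$ and $\Ex\Delta=0$. The matrix $\zeta_{ii'}$ is bilinear in $(g_i,g_{i'})$, and
$$\sum_{m,m'}\Big\Vert\sum_ay_a^*e_{mm'}y_a\Big\Vert_2^2=\sum_{a,b}\abs{\tr(y_a^*y_b)}^2=\norm{Q_y}_2^2\leq\frac1n.$$
By Lemma \ref{lem-quad} we can fix the $g_i$ so that
$$\norm{\Delta}_2\leq\frac{4k}{\sqrt n},\qquad\Big\Vert\sum_iu_iu_i^*\Big\Vert\leq1+\frac{4k}{\sqrt K}\leq2.$$

We have no useful bound for the operator norm of $\Delta$, so we absorb $\Delta$ in a change of density. Let $\zeta'=k\sum_i\abs{\Delta}_{ii}$, where the $\abs{\Delta}_{ii}$ are the diagonal blocks of $\abs{\Delta}$. A positive $k\times k$ block matrix is dominated by $k$ times its diagonal, so $\Delta\leq I\otimes\zeta'$. Also
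$$\tr\zeta'\leq k\sqrt{kN}\norm{\Delta}_2\leq4k^{\frac52}K^{-\frac12}\leq1.$$
Put $W=(\zeta+\zeta'+N^{-1}I)^{-\frac12}$ and $\sigma=\norm{\zeta W}_2$. Then $\norm{W}\leq\sqrt N$ and $\norm{\zeta W}^2\leq\norm{\zeta}\leq1/K$. From $\tr\zeta\leq\sigma\norm{W^{-1}}_2\leq\sqrt3\,\sigma$ we get $\sigma\geq\frac16$.

Let $L$ be the $n\times kN$ matrix with entries $L_{a,(i,l)}=u_i^*z_aWe_l$. It is a contraction, since $L^*L=[W\zeta_{ii'}W]\leq I\otimes W(\zeta+\zeta')W\leq I$. We define
$$A'=\sigma^{-1}z'\overline L,\qquad A''=\sigma^{-1}z''\overline L,\qquad w=\sigma^{-1}\zeta W.$$
The family $A=\sigma^{-1}z\overline L$ lies in $E$. Condition (S1) follows from $\norm{z'}_R,\norm{z''}_C\leq1+\delta$ and $6\delta=\eps$. Condition (S2) holds because $\norm{w}\leq6K^{-\frac12}\leq\eps$. Next,
$$A_{il}^*u_{i'}=\sigma^{-1}\sum_az_a^*u_{i'}\,u_i^*z_aWe_l=\sigma^{-1}\zeta_{i'i}We_l=\delta_{ii'}we_l+\sigma^{-1}\Delta_{i'i}We_l.$$
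So the sum in (S3) is at most $36N\norm{\Delta}_2^2\leq576k^2/K\leq\eps^2$. Finally $\norm{Q}\leq36k\cdot40\delta^2/K\leq\eps^2$, which gives (S4).
\end{proof}

\subsection{The general case}

We use the following form of John's position, which is an instance of Lewis' lemma \cite{Le}.

\begin{lem}\label{lem-john}
Let $\dim E=n$. There are a basis $x=(x_a)_{a\leq n}$ of $E$ with $\norm{x}_{R\cap C}\leq1$ and positive $\rho,\rho'\in M_N$ with $\tr\rho+\tr\rho'=1$ and $\norm{\rho},\norm{\rho'}\leq N/n$, such that
\begin{equation}\label{eq-john}
\tr\big(\rho\,x(s)x(s)^*\big)+\tr\big(\rho'x(s)^*x(s)\big)=\frac{\abs{s}^2}n,\qquad s\in\CC^n.
\end{equation}
\end{lem}

\begin{proof}
Choose $x:\ell^n_2\to E$ with maximal $\abs{\det x}$ subject to $\norm{x}_{R\cap C}\leq1$, and put
$$\Theta(S)=\sum_{a,b}S_{ab}x_ax_b^*\oplus\sum_{a,b}S_{ab}x_b^*x_a,\qquad S\in M_n.$$
Since $\norm{\Theta(\Gamma\Gamma^*)}=\norm{x\Gamma}_{R\cap C}^2$, the identity maximizes $\frac1n\log\det S$ among the positive definite $S$ with $\Theta(S)\leq I$. This convex problem is strictly feasible. Hence there is a positive Lagrange multiplier $\rho\oplus\rho'$ with
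$$\tr\big((\rho\oplus\rho')\Theta(S)\big)=\tfrac1n\tr S\ \text{ for all }S,\qquad(\rho\oplus\rho')(I-\Theta(I))=0.$$
Taking $S=ss^*$ and $S=I$ we get (\ref{eq-john}) and $\tr\rho+\tr\rho'=1$.

Let $f$ be a unit eigenvector of $\rho$ with eigenvalue $\mu>0$. The second equation gives $\sum_a\abs{x_a^*f}^2=1$. Thus the form $s\mapsto\mu\abs{x(s)^*f}^2$ has trace $\mu$. It has rank at most $N$ and is bounded by $\abs{s}^2/n$, so $\mu\leq N/n$. The same argument applies to $\rho'$.
\end{proof}

\begin{thm}\label{thm-main}
Let $E$ be a subspace of $M_N$ with $\dim E\geq(160k)^6N$. Then there are linear maps $\Phi:M_k\to E$ and $\Psi:M_N\to M_k$ such that $\Psi\Phi=id$, $\norm{\Psi}_{cb}\leq1$ and
$$\norm{[y_{ij}]}\leq\Big\Vert\sum_{i,j}y_{ij}\otimes\Phi(e_{ij})\Big\Vert\leq840\big(\norm{[y_{ij}]}+\norm{[y_{ji}]}\big)$$
for all $y_{ij}\in B(\ell_2)$. In particular, $\Phi(\Sym_k)$ is $1680$-completely isomorphic to $\Sym_k$, and $\Phi(M_k)$ is $1680$-isomorphic to $M_k$.
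\end{thm}

\begin{proof}
The left inequality follows from the properties of $\Psi$. The conclusion is invariant under transposition: if $\Phi$ and $\Psi$ work for $E^\top=\{x^\top:x\in E\}$, then $y\mapsto\Phi(y^\top)^\top$ and $x\mapsto\Psi(x^\top)^\top$ work for $E$.

Let $n=\dim E$, $K=n/N$ and $\delta=\eps/6$, and let $x,\rho,\rho'$ be as in Lemma \ref{lem-john}. One of the two forms on the left of (\ref{eq-john}) has trace at least $\frac12$. Passing to $E^\top$ if necessary, we may assume that it is the first one. Its matrix $Q_0=Q_{\rho^{1/2}x}$ then satisfies
$$Q_0\leq\tfrac1nI,\qquad\tr Q_0\geq\tfrac12.$$
By Proposition \ref{prop-strip} it suffices to find a $k$-strip in $E$. Consider the compact convex set
$$\mathcal G=\{\Gamma\in M_n:0\leq\Gamma\leq I,\ \tr(I-\Gamma)\leq n/20\}.$$

\emph{Case 1: $\norm{x\Gamma}_{R+C}\leq\delta$ for some $\Gamma\in\mathcal G$.} Write $x\Gamma=x'+x''$ with $\norm{x'}_C,\norm{x''}_R\leq\delta$. By (\ref{eq-trace}) we have $\tr(Q_{x'}+Q_{x''})\leq2N\delta^2$. So the spectral projection $P$ of $Q_{x'}+Q_{x''}$ for $[0,40\delta^2/K]$ satisfies $\tr(I-P)\leq n/20$. Let $z=x\Gamma P$, $z'=x'P$ and $z''=x''P$. For $y=\rho^{\frac12}z$ we have $Q_y=P\Gamma Q_0\Gamma P\leq\frac1nI$. Since
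$$\tr(I-\Gamma P\Gamma)\leq2\tr(I-\Gamma)+\tr(I-P)\leq\frac{3n}{20},$$
we also have $\tr Q_y\geq\frac12-\frac3{20}>\frac13$. Thus Proposition \ref{prop-unbalanced} applies.

\emph{Case 2: $\norm{x\Gamma}_{R+C}>\delta$ for all $\Gamma\in\mathcal G$.} For the pairing $\sum_a\tr(b_a^*x_a)$, the dual unit ball of $\norm{\cdot}_{R+C}$ consists of the families $b$ in $M_N$ with
$$\tr\Big(\sum_ab_ab_a^*\Big)^{\frac12}\leq1\qquad\text{and}\qquad\tr\Big(\sum_ab_a^*b_a\Big)^{\frac12}\leq1.$$
By the minimax theorem there is one such $b$ with
\begin{equation}\label{eq-minimax}
\re\sum_a\tr\big(b_a^*(x\Gamma)_a\big)\geq\delta\qquad\text{for all }\Gamma\in\mathcal G.
\end{equation}
We factorize $b$ as follows. Let
\begin{align*}
\alpha_0&=\Big(\sum_ab_ab_a^*\Big)^{\frac12}+N^{-1}I,&\alpha&=\alpha_0+\sum_ab_a\beta_0^{-1}b_a^*,\\
\beta_0&=\Big(\sum_ab_a^*b_a\Big)^{\frac12}+N^{-1}I,&\beta&=\beta_0+\sum_ab_a^*\alpha_0^{-1}b_a,
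\end{align*}
and $y_a=\alpha^{-\frac12}b_a\beta^{-\frac12}$. Then $\tr\alpha,\tr\beta\leq3$. Since $\sum_ab_a\beta^{-1}b_a^*\leq\alpha$ and $\sum_ab_a^*\alpha^{-1}b_a\leq\beta$, we have $\norm{y}_{R\cap C}\leq1$.

By (\ref{eq-trace}) we have $\tr(Q_x+Q_y)\leq2N$, so the spectral projection $P$ of $Q_x+Q_y$ for $[0,40/K]$ belongs to $\mathcal G$. Put
$$\hat x=xP,\qquad\hat y=yP,\qquad T=[t_{ml}]=\sum_a\overline{\hat y_a}\otimes\hat x_a\in M_N(E).$$
The operator $T$ is unitarily equivalent to the map $v\mapsto\sum_a\hat x_av\hat y_a^*$ on the Hilbert--Schmidt class. Since $P$ is a projection, (\ref{eq-minimax}) gives
$$\delta\leq\re\sum_a\tr\big((bP)_a^*\hat x_a\big)=\re\sum_a\tr\big(\alpha^{\frac12}\hat x_a\beta^{\frac12}\hat y_a^*\big)\leq3\norm{T}.$$
The family $(t_{ml})$ is the composition of $\hat x$ with the adjoint of the map $\hat y:\ell^n_2\to(M_N,\norm{\cdot}_2)$. Hence
$$\norm{(t_{ml})}_{R\cap C}^2\leq\norm{Q_{\hat y}}\leq\frac{40}K.$$
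For $c\in\CC^N$ we have
$$\norm{TJ(c)}_2^2=\sum_m\Big\Vert\sum_a(\overline{\hat y_a}c)_m\hat x_a\Big\Vert_2^2\leq\norm{Q_{\hat x}}\sum_a\big|\overline{\hat y_a}c\big|^2\leq\frac{40}K\abs{c}^2,$$
and the same bound holds for $\norm{J(c)^*T}_2^2$. Finally $\sqrt K\geq(160k)^3=512\eps^{-3}$, so that
$$\frac3\delta\sqrt{\frac{40}K}\leq\frac{18\sqrt{40}}{512}\,\eps^2\leq\frac{\eps^2}4.$$
Thus Proposition \ref{prop-balanced} applies to $3\delta^{-1}T$.
\end{proof}

\begin{rem}{\rm
\begin{itemize}
\item[(1)] The size $k$ has to be bounded in terms of $\dim E/N$. Let $E=\ell^{N/K}_\infty(M_K)$, so that $\dim E=KN$. Every map $u$ into $E$ satisfies $\norm{u}_{cb}\leq K\norm{u}$ (see \cite{ER}). On the other hand, $\frac12\sum_{i,j}e_{ij}\otimes(e_{ij}+e_{ji})$ has norm $\frac{k+1}2$ in $M_k(\Sym_k)$ and norm at most $1$ in $M_k(\min\Sym_k)$. So if $\Sym_k$ is $\lambda$-completely isomorphic to a subspace of $E$, then $k+1\leq2\lambda K$.
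\item[(2)] The term $\norm{[y_{ji}]}$ cannot be omitted. If $F$ is $\lambda$-completely isomorphic to a subspace of $\Sym_N$, then $id:F\to F^{op}$ has cb-norm at most $\lambda$. For $F=M_k$ this cb-norm equals $k$.
\item[(3)] The restriction of $\Phi$ to the diagonal matrices is a complete embedding of $\ell^k_\infty$ into $E$. If $\pi$ is the diagonal projection of $M_k$, then $\Phi\pi\Psi$ is a projection from $M_N$ onto this copy, with cb-norm at most $1680$.
\end{itemize}
}
\end{rem}

\section{Applications}\label{sec-appl}

\subsection{An operator space version of Pisier's dichotomy}

The second theorem of the introduction is a restatement of the following.

\begin{thm}\label{thm-dich}
For an operator space $X$ the following are equivalent.
\begin{itemize}
\item[(1)] There is $\lambda$ such that every $\Sym_k$ is $\lambda$-completely isomorphic to a subspace of $X$.
\item[(2)] There is $\lambda$ such that for every $n$ some $n$-dimensional $F\subseteq X$ has $N_\lambda(F)\leq2\sqrt n$.
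\item[(3)] There is $\lambda$ such that $\dim F/N_\lambda(F)$ is unbounded over the finite dimensional $F\subseteq X$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (1). The least $k$ with $k(k+1)/2\geq n$ is at most $2\sqrt n$, so an $n$-dimensional subspace of a copy of $\Sym_k$ gives (2). Clearly (2) implies (3). If (3) holds, then for every $k$ there is a subspace of $X$ which is $\lambda$-completely isomorphic to some $E\subseteq M_N$ with $\dim E\geq(160k)^6N$. By Theorem \ref{thm-main}, (1) holds with the constant $1680\lambda$.
\end{proof}

\begin{rem}{\rm
Let $F\subseteq M_m$ be such that $id:F\to F^{op}$ is a complete isometry. Then $x\mapsto\left(\begin{smallmatrix}0&x\\ x^\top&0\end{smallmatrix}\right)$ embeds $F$ completely isometrically into $\Sym_{2m}$. So a space $X$ satisfying (3) contains all such $F$ with a uniform constant.
}
\end{rem}

\subsection{Matrix size and $S_\infty$-cotype}

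Following Proposition 2.2 of \cite{L}, we denote by $C_{S_\infty,k}(X)$ the least $C$ such that
$$\norm{[x_{ij}]}_{M_k(X)}\leq C\Big(\Ex\Big\Vert\sum_{i,j=1}^kg_{ij}x_{ij}\Big\Vert^2\Big)^{\frac12}$$
for all $x_{ij}\in X$, where the $g_{ij}$ are independent standard gaussian variables. The space $X$ has $S_\infty$-cotype if $C_{S_\infty}(X)=\sup_kC_{S_\infty,k}(X)$ is finite. By Remark 2.3 of \cite{L}, every operator space satisfies $C_{S_\infty,k}(X)\lesssim\sqrt k$. Large subspaces of $M_N$ attain this worst order.

\begin{thm}
Let $E$ be a nonzero subspace of $M_N$ and let $X$ be an operator space.
\begin{itemize}
\item[(1)] If $\dim E\geq(160k)^6N$, then $C_{S_\infty,k}(E)\gtrsim\sqrt k$.
\item[(2)] We have $\dim E\lesssim C_{S_\infty}(E)^{12}N$.
\item[(3)] If $\inf_kk^{-\frac12}C_{S_\infty,k}(X)=0$, then for every $\lambda$ there is $c>0$ such that $N_\lambda(F)\geq c\dim F$ for all finite dimensional $F\subseteq X$.
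\end{itemize}
\end{thm}

\begin{proof}
(1) Let $x_{ij}=\Phi(e_{ij})$, with $\Phi$ from Theorem \ref{thm-main}. Then
$$\norm{[x_{ij}]}_{M_k(E)}\geq\Big\Vert\sum_{i,j}e_{ij}\otimes e_{ij}\Big\Vert=k,\qquad\Ex\Big\Vert\sum_{i,j}g_{ij}x_{ij}\Big\Vert^2\leq1680^2\,\Ex\norm{[g_{ij}]}^2\lesssim k.$$

(2) If $\dim E\geq160^6N$, we apply (1) with the largest possible $k$. Otherwise we use $C_{S_\infty}(E)\geq1$.

(3) Suppose that the conclusion fails for some $\lambda$. Then for every $k$ a subspace of $X$ is $\lambda$-completely isomorphic to a space $E$ as in (1). Hence $C_{S_\infty,k}(X)\gtrsim\lambda^{-1}\sqrt k$ for all $k$, contrary to the assumption.
\end{proof}

\end{document}
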